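# Recognizing 2-categories of lax morphisms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper studies the 2-categories $\text{Ps-}T\text{-Alg}_l$ of pseudo algebras and **lax** morphisms for a pseudomonad $T$. Typical examples are monoidal categories with lax monoidal functors, and finitely cocomplete categories with all functors.

In ordinary category theory, categories of algebras can be recognized from the inside. A category is locally presentable exactly when it is complete and accessible. A full subcategory of such a category that is closed under limits and $\lambda$-filtered colimits is reflective [MP, AR89]. For lax morphisms both hypotheses fail. Posets with a least element, with all monotone maps, are not closed under equalizers. Nor are they closed under $\lambda$-filtered colimits for any $\lambda$, since $\lambda^{op}$ is the union of a $\lambda$-chain of them.

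Two questions motivate the paper:

- Lack [La] proved that algebras and lax morphisms admit oplax limits.

  **Question 1**: Is there a converse? Which 2-categories are of the form $\text{Ps-}T\text{-Alg}_l$?

- Štěpán [Š], looking for the lax counterpart of [BKP], constructed weak colimits and colax adjoints for lax morphisms, starting from the monad.

  **Question 2**: Can the monad itself, and with it the weak colimits, be produced from limits alone?

We answer both for accessible pseudomonads. Filtered colimits are replaced by *reduced products* and their oplax variant. The terminology is explained in Section 2.

**Theorem A (lax reflection theorem).** *Let $\mathcal K$ be a locally $\lambda$-presentable 2-category and $\mathcal B$ a full sub-2-category. The following are equivalent:*

1. *$\mathcal B$ consists of the objects admitting a pseudo algebra structure for some $\lambda$-accessible lax-idempotent pseudomonad $T$ on $\mathcal K$, so that $\mathcal B\simeq\text{Ps-}T\text{-Alg}_l$;*
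2. *$\mathcal B$ is closed under $\lambda$-reduced oplax limits, identifiers of projections and reflective subobjects.*

*If the objects of $\mathcal B$ are Cauchy complete, for instance if $\mathcal K$ is order-enriched, these are also equivalent to:*

3. *$\mathcal B$ is closed under oplax limits, $\lambda$-reduced products and retracts.*

**Theorem B (recognition theorem).** *A 2-category $\mathcal B$ is biequivalent to $\text{Ps-}T\text{-Alg}_l$, for an accessible pseudomonad $T$ on a locally presentable 2-category, if and only if for some $\lambda$:*

- *$\mathcal B$ has $\lambda$-reduced oplax limits, identifiers of projections and splittings of idempotent monads, and*
- *$\mathcal B$ has a small dense full sub-2-category of objects $A$ such that $\mathcal B(A,-)$ preserves $\lambda$-reduced oplax limits.*

*If idempotent 2-cells split in $\mathcal B$, the identifiers may be omitted, and "$\lambda$-reduced oplax limits" may be replaced by "oplax limits and $\lambda$-reduced products".*

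The hypotheses do not say which morphisms are to be the pseudo ones, and they involve no solution set condition and no large cardinals. The main task is to construct the pseudo morphisms.

**The paper is organized as follows**:

- Section 2 introduces the closure conditions and shows that they are necessary.
- Section 3 defines the *tight* morphisms of $\mathcal B$ and proves that they form a complete 2-category.
- Section 4 proves that the diagonal into a suitable reduced power is tight.
- Section 5 deduces the solution set condition.
- Section 6 proves Theorems A and B, and Section 7 lists open questions.

### 1.1 Notational conventions

- We work bicategorically. Limits and colimits are bilimits and bicolimits, and diagrams are pseudofunctors. Full sub-2-categories are closed under equivalence, and canonical isomorphisms are suppressed. Hom-categories are small. The cardinal $\lambda$ is regular and may be $\omega$.
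- $\mathcal K$ is *locally $\lambda$-presentable* if it is biequivalent to a reflective sub-2-category of some $\mathrm{Hom}[\mathcal A^{op},\mathrm{Cat}]$, with $\mathcal A$ small, that is closed under $\lambda$-filtered colimits. Examples are $\mathrm{Cat}$, its powers, and $\mathrm{Pos}$. This is not the strict $\mathrm{Cat}$-enriched notion.
- Such a $\mathcal K$ is complete and cocomplete. Its $\lambda$-presentable objects form an essentially small dense sub-2-category $\mathcal K_\lambda$, closed under finite colimits. Every 1-cell is a $\lambda$-directed colimit of 1-cells of $\mathcal K_\lambda$. See [DO] for $\lambda=\omega$, and [Lu, §§5.4–5.5] applied to the underlying $(2,1)$-category in general.
- An *element* of $X$ is a 1-cell $A\to X$ with $A\in\mathcal K_\lambda$. By density, 1-cells, 2-cells and adjunctions may be specified naturally on elements.
- $X$ is *Cauchy complete* if idempotents split in every $\mathcal K(A,X)$. A *reflective subobject* is a 1-cell having a left adjoint with invertible counit.

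### 1.2 Relation to earlier work

For locally discrete $\mathcal K$, Theorem A gives the reflection theorem of Makkai–Pitts [MP] and Adámek–Rosický [AR89], whose $\infty$-categorical form is in [RS]. The use of reduced powers to bound the size of a reflection comes from that model-theoretic tradition; see also [V, AR15].

The characterizations of weak morphisms and of lax-idempotent monads in [LS, B14, ASV, B25, AB] start from a given class of tight morphisms or a given monad. The construction in [DLS] starts from a given set of Kan extension problems. The weak adjoint functor theorem of [BLV] assumes flexible limits, which lax morphisms generally lack. That lax morphisms can be described by a lax-idempotent monad on another base is an idea of Hermida [H]. The word "tight" is borrowed from [LS]. Proposition 2.4 adapts known arguments; to my knowledge the converse direction is new.

## 2. The closure conditions

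**Definition 2.1.** The *oplax limit* of $D:J\to\mathcal K$, with $J$ a small 2-category, is the universal object $L$ with 1-cells $\pi_j:L\to Dj$, the *projections*, and 2-cells $\pi_u:\pi_k\Rightarrow Du\,\pi_j$ for $u:j\to k$. These are natural in $u$ and satisfy
$$\pi_1=1,\qquad \pi_{u'u}=(Du')\pi_u\circ\pi_{u'}.$$
Products, powers $X^C$ and the comma objects $X{\downarrow}g$ of 1-cells $g:Y\to X$ are examples.

**Definition 2.2.** Let $\mathcal F$ be a family of sub-2-categories of $J$ that is $\lambda$-directed under reverse inclusion. The corresponding *$\lambda$-reduced oplax limit* of $D$ is
$$\operatorname{colim}_{J'\in\mathcal F}\ \operatorname{oplaxlim}(D|_{J'}),$$
where the colimit is taken along the restriction maps.

For $\mathcal F=\{J\}$ this is the oplax limit. For discrete $J$ and a $\lambda$-complete filter $F$ it is the *$\lambda$-reduced product* $\prod_F X_i$, written $X^F$ for a constant family. If $A\in\mathcal K_\lambda$, then $\mathcal K(A,\prod_F X_i)$ is the usual reduced product of the categories $\mathcal K(A,X_i)$.

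**Definition 2.3.** An *iterated projection* in $\mathcal B$ is a finite composite of projections of oplax limits of diagrams in $\mathcal B$. Given a family of these, $t_a:P\to X_a$, and 2-cells $\epsilon_a:t_a\Rightarrow t_a$, the universal $Q\to P$ making every $\epsilon_a$ an identity is an *identifier of projections*.

**Proposition 2.4.** *Let $T$ be a $\lambda$-accessible pseudomonad on a locally $\lambda$-presentable $\mathcal K$. Then $\text{Ps-}T\text{-Alg}_l$ has $\lambda$-reduced oplax limits, identifiers of projections and splittings of idempotent monads, all computed as in $\mathcal K$.*

*Proof.* **Oplax limits.** We follow [La]. Let $Dj=(X_j,a_j)$ and let $L$ be the oplax limit in $\mathcal K$. The 1-cells $a_jT\pi_j$ form an oplax cone with 2-cells
$$a_kT\pi_k\Rightarrow a_k\,T(Du)\,T\pi_j\Rightarrow Du\,a_jT\pi_j .$$
This cone induces $TL\to L$, and the algebra constraints are induced componentwise. A lax morphism structure on $f:Y\to L$ amounts to such structures on the $\pi_jf$ making each $\pi_uf$ an algebra 2-cell. So $L$ is the oplax limit. Its projections are pseudo, and a morphism into $L$ is pseudo if its components are. In particular the restriction maps are pseudo.

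**Reduced limits and identifiers.** Limits of diagrams of pseudo morphisms lift from $\mathcal K$. So do $\lambda$-filtered colimits of such diagrams, since $T$ and $T^2$ preserve them. They keep their universal properties for lax morphisms, because lax morphism structures can again be given componentwise. This covers both constructions.

**Idempotent monads.** This is a version of Day's reflection theorem [Day]. Let $(t,\bar t)$ be an idempotent monad on $(B,b)$ with unit $\eta$. In $\mathcal K$ write $t=ir$, where $r\dashv i$ has invertible counit, and identify $rt$ with $r$.

From $\bar t\circ bT\eta=\eta b$ we get $r\bar t\circ rbT\eta=1$. By interchange and $t\eta=\eta t$,
$$rbT\eta\circ r\bar t=(r\bar t\,Tt)\circ(rb\,T\eta\,Tt)=1 .$$
So $rbT\eta$ is invertible. Hence the transported structure $rbTi$ is a pseudo algebra and $r$ is a pseudo morphism. By doctrinal adjunction $i$ is a lax morphism. Finally $ir=t$ as lax morphisms, since $\bar t$ is determined by $r\bar t=(rbT\eta)^{-1}$. ∎

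**Construction 2.5.** For $t:P\to X$ and a regular $\kappa\ge\lambda$, let $X^\kappa$ be the power by the *ordered* set $\kappa$, and put
$$Z_\kappa(t)=\operatorname{colim}_{\xi<\kappa}\ (t{\downarrow}\mathrm{ev}_\xi).$$
An element is a triple $(p,c,\varphi)$. Here $p$ is an element of $P$ and $c$ is a $\kappa$-chain in $X$. The component $\varphi$ is a germ of arrows $\varphi_\xi:tp\to c_\xi$, given for large $\xi$ and commuting with the chain.

The *jump map* $j_\xi:X{\downarrow}t\to Z_\kappa(t)$ sends $\theta:n\to tm$ to $(m,c,1)$, where $c$ is constant at $n$ below $\xi$, jumps by $\theta$, and is constant at $tm$ from $\xi$ on. For $\xi\le\xi'$ there is a 2-cell $j_{\xi'}\Rightarrow j_\xi$, equal to $\theta$ on $[\xi,\xi')$ and to the identity elsewhere.

**Lemma 2.6.** *Let $t=\pi_j$ be a projection of the oplax limit of $D$, and put $X=Dj$. Then $Z_\kappa(t)$ is a $\lambda$-reduced oplax limit of a diagram with the same objects as $D$. If $X$ is Cauchy complete and $\kappa$ is large, it is the oplax limit of a diagram with the additional object $X^\kappa$.*

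*Proof.* Adjoin to $J$ a copy of $\kappa^{op}$, sent constantly to $X$, with $\hom(\xi,k)=J(j,k)$ for $k\in J$. Delete the arrows into $J$ from the ordinals below $\xi$. The oplax limit over what remains is $t{\downarrow}\mathrm{ev}_\xi$, which proves the first claim.

For the second, let $C$ be a Cauchy complete category with at most $\mu\ge\omega$ arrows, and let $c$ be a $\kappa$-chain in $C$ with $\kappa>\mu^+$. Put $H=\operatorname{colim}C(-,c_\xi)$. Any $\mu^+$ elements of $H$ would come from one stage, so $H$ has at most $\mu$ elements. Thus some $C(-,c_\xi)\to H$ is surjective, and all the pairs it identifies are identified at one later stage $\zeta$. So $H$ is a retract of $C(-,c_\zeta)$, and $c$ has an absolute colimit.

For large $\kappa$ we therefore have a 1-cell $\operatorname{colim}:X^\kappa\to X$, and $Z_\kappa(t)\simeq t{\downarrow}\operatorname{colim}$. This is the oplax limit obtained by adjoining to $J$ one object $*$, with $\hom(*,k)=J(j,k)$ and $D*=X^\kappa$. ∎

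**Lemma 2.7.** *Let $\mathcal B$ be closed under oplax limits and reflective subobjects. Let $i:L\to W$ have a retraction $r$, with $W\in\mathcal B$. Then $L\in\mathcal B$ in each of the following cases:*

- *$W$ is Cauchy complete;*
- *$\mathcal B$ is closed under identifiers of projections, and there is a jointly faithful family $p_a:L\to X_a$ with each $p_ar$ an iterated projection.*

*Proof.* Let $Q\in\mathcal B$ be the oplax limit of the idempotent $e=ir$. Its elements are pairs $(n,\varphi:n\to en)$ with $e\varphi\circ\varphi=\varphi$, so $r\varphi$ is an idempotent on $rn$. Arrows $(n,\varphi)\to(ix,1)$ correspond to arrows $f:rn\to x$ with $f\circ r\varphi=f$, via $f\mapsto if\circ\varphi$. In particular $x\mapsto(ix,1)$ is fully faithful.

In the first case $L$ is Cauchy complete, and splitting $r\varphi$ gives a left adjoint. In the second, replace $Q$ by the identifier of the $p_ar\varphi$. There $r\varphi=1$, and $(n,\varphi)\mapsto rn$ is a left adjoint. ∎

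**Assumption 2.8.** In Sections 3–5, $\mathcal B$ satisfies (2) of Theorem A, or it satisfies (3) and its objects are Cauchy complete. In both cases:

- $\mathcal B$ is closed under oplax limits and $\lambda$-reduced products;
- $Z_\kappa(t)\in\mathcal B$ for each projection $t$, including identities, and all large $\kappa$;
- Lemma 2.7 applies.

## 3. Tight morphisms

### 3.1 Approximate free objects

Fix $V\in\mathcal K$. The *lax slice* $\mathcal K_V$ has as objects the pairs $X=(X,v:V\to X)$. A 1-cell $(W,w)\to(X,v)$ is a pair $(f,\alpha:v\Rightarrow fw)$, called *strong* if $\alpha$ is invertible. The 2-cells are those of $\mathcal K$ that commute with the $\alpha$'s. We write $[W,X]$ for the hom-categories. An initial object of $[W,X]$ is a left Kan extension of $v$ along $w$.

**Definition 3.1.** A *tower* is a sequence $W_0\leftarrow W_1\leftarrow\cdots$ of strong 1-cells in $\mathcal K_V$. We say that data in $[W_k,X]$ lives at *level* $k$, and we move it to higher levels by precomposition.

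The tower *resolves* $X\in\mathcal K$ if for each $v:V\to X$ there is a strong $x\in[W_0,X]$, the *initial map*, such that:

- **(R1)** for every $f$ at level $k$ there is a 2-cell $x\Rightarrow f$ at level $k+1$;
- **(R2)** any two 2-cells $x\Rightarrow f$ at level $k$ agree at level $k+1$.

Thus $x$ is initial in $[W_\bullet,X]:=\operatorname{colim}_k[W_k,X]$. The delay of one level is uniform. So any set of such 2-cells or equations, posed at one level, is available at the next.

**Lemma 3.2.** *Let $t:P\to X$, $m:W\to P$ and $n:W\to X$ be strong, and let $\theta:n\Rightarrow tm$. Write $j_\xi:W\to Z_\kappa(t)$ for the jump maps applied to $\theta$. Suppose there is a cone $\sigma_\xi:z\Rightarrow j_\xi$ such that the $P$-component of $\sigma_0$ is split epi. Then $\theta$ is split epi.*

*Proof.* Write $z=(m',c,\varphi)$, and let $\sigma:m'\Rightarrow m$ be the $P$-component of $\sigma_0$. For $\xi>\zeta$, the $\zeta$-component of $\sigma_\xi$ is a 2-cell $a_\zeta:c_\zeta\Rightarrow n$. By the cone property it does not depend on $\xi$, the $a_\zeta$ form a cocone on $c$, and the $\zeta$-component of $\sigma_0$ is $\theta a_\zeta$.

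On each element of $W$, the composite $a_\zeta\varphi_\zeta$ is defined and constant for large $\zeta$. These composites give a 2-cell $b:tm'\Rightarrow n$. Since $\sigma_0$ respects germs, $\theta b=t\sigma$, which is split epi. Any section of $\theta$ lies in $\mathcal K_V$, because $\theta$ is invertible on $V$. ∎

**Proposition 3.3.** *For every $V$ and every set $\mathcal S$ of objects of $\mathcal B$, there is a tower in $\mathcal B$ resolving $\mathcal S$. Its transition maps and initial maps are iterated projections.*

*Proof.* **The construction.** We define increasing sets $\mathcal S_k$, starting from $\mathcal S_0=\mathcal S$. Let $J_k\subseteq\mathcal K_V$ be the full sub-2-category on the $(X,v)$ with $X\in\mathcal S_k$. Let $N_k\in\mathcal B$ be the oplax limit of the forgetful 2-functor $J_k\to\mathcal K$. The $v$'s and $\alpha$'s form an oplax cone, which gives $V\to N_k$. The limit cone $\pi^k$ then lives in $\mathcal K_V$ and has strong projections.

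We put $N_k$ into $\mathcal S_{k+1}$. This gives a projection $s_k=\pi^{k+1}_{N_k}:N_{k+1}\to N_k$. We also put $Z=Z_\kappa(s_k)$, for a large $\kappa$, into $\mathcal S_{k+2}$.

For $X\in J_k$ and $f\in[N_k,X]$ we have 2-cells, natural in $f$,
$$c_f:=\pi^{k+1}_f:\pi^{k+1}_X\Rightarrow fs_k .$$
Let $r_k:N_{k+1}\to N_k$ be the restriction. By naturality and the composition law, the $c_{\pi^k_X}$ are the components of a 2-cell $\theta_k:r_k\Rightarrow s_k$.

**The 2-cell $\theta_ks_{k+1}$ is split epi.** Let $j_\xi:N_{k+1}\to Z$ be the jump maps for $\theta_k$, and let $p:Z\to N_{k+1}$ be the first component. These are 1-cells of $J_{k+2}$, with $pj_0=1$. The 2-cells $\pi^{k+2}_{j_\xi}:\pi^{k+2}_Z\Rightarrow j_\xi s_{k+1}$ form a cone, and
$$p\pi^{k+2}_{j_0}\circ\pi^{k+2}_p=\pi^{k+2}_{pj_0}=1 .$$
So Lemma 3.2 applies.

**Initial maps.** For $X\in J_0$ put $x_0=\pi^0_X$ and $x_{k+1}=x_ks_k$. Define $\gamma_k:\pi^k_X\Rightarrow x_k$ by $\gamma_0=1$ and $\gamma_{k+1}=c_{x_k}$. Naturality of $c$ gives
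$$\gamma_{k+1}=\gamma_ks_k\circ\pi^k_X\theta_k .$$
By induction, every $\gamma_ks_k$ is split epi.

For $f\in[N_k,X]$, composing $c_fs_{k+1}$ with a section of $\gamma_{k+1}s_{k+1}$ gives a 2-cell $x_{k+2}\Rightarrow fs_ks_{k+1}$. Any $\beta:x_k\Rightarrow f$ satisfies $\beta s_k\circ\gamma_{k+1}=c_f$, so any two such $\beta$ agree on $N_{k+2}$. Take $W_k=N_{2k}$. ∎

### 3.2 The 2-category of tight morphisms

**Definition 3.4.** A 1-cell $t:P\to X$ of $\mathcal B$ is *tight* if $Z_\kappa(t)$ is a retract of an object of $\mathcal B$ for all large regular $\kappa$.

Projections are tight by Assumption 2.8. Given $v:V\to P$ and a tower resolving $P$ and $X$, let $x_P$ and $x_X$ be the initial maps for $v$ and $tv$. At level 1 there is a *comparison* $\theta:x_X\Rightarrow tx_P$.

**Proposition 3.5.** *The following are equivalent:*

- *(a) $t$ is tight;*
- *(b) there is a set $\mathcal S\subseteq\mathcal B$ containing $P$ and $X$ such that, for all $V$ and $v$ and every tower resolving $\mathcal S$, the comparison is invertible at level 5;*
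- *(c) the same as (b), with "at some level".*

*Moreover, $\lambda$-reduced products of tight morphisms are tight.*

*Proof.* "(a) ⇒ (b)": By (a), the diagram of jump maps lifts along some $\rho:Z\to Z_\kappa(t)$ with $Z\in\mathcal B$. The lifted 2-cells are invertible on the identity arrows $P\to X{\downarrow}t$. This is all that we use.

Put $\mathcal S=\{P,X,Z\}$. The lifted jump maps of $\theta$ form a diagram of strong 1-cells in $[W_1,Z]$. At level 3 the initial map $z$ has a cone over it. Applying $\rho$ gives a cone $\sigma_\xi:\rho z\Rightarrow j_\xi$. The $P$-component of $\sigma_0$ has codomain $x_P$, so it is split epi at level 4. By Lemma 3.2, so is $\theta$. Its section is an inverse at level 5 by (R2).

"(b) ⇒ (c)" is trivial.

"(c) ⇒ (a)": Take $V=Z_\kappa(t)$, with $\kappa$ large enough that $Z_\kappa(1_X)\in\mathcal B$. Take a tower in $\mathcal B$ resolving $\mathcal S$ and $Z_\kappa(1_X)$. Let $m$ and $(x',c,\varphi)$ be the initial maps for the canonical 1-cells $V\to P$ and $V\to Z_\kappa(1_X)$. Since $tm$ is initial in $[W_\bullet,X]$, at some level $k$ there is a 2-cell $\psi:tm\Rightarrow x'$ restricting to the identity on $V$. Then $(m,c,\varphi\psi):W_k\to V$ is a retraction.

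**Reduced products.** Let $t=\prod_Ft_i$ with each $t_i$ tight. Choose $\kappa$ larger than the index set, and so large that each $Z_\kappa(t_i)$ is a retract of some $Z_i\in\mathcal B$. Fewer than $\kappa$ germs are represented at a common stage, so there are 1-cells
$$\textstyle\prod_FZ_i\to\prod_FZ_\kappa(t_i)\to Z_\kappa(t).$$
We have $X{\downarrow}t\simeq\prod_F(X_i{\downarrow}t_i)$. The reduced products of the lifted jump maps of the $t_i$ therefore lift those of $t$. The proof of "(a) ⇒ (b)" now applies. ∎

By (c), tight morphisms are closed under composition. Let $\mathcal C$ be the 2-category of objects of $\mathcal B$, tight morphisms and all 2-cells between them.

**Proposition 3.6.** *$\mathcal C$ has all small weighted limits, and $\mathcal C\to\mathcal K$ preserves them.*

*Proof.* Let $L$ be the limit in $\mathcal K$ of $D:J\to\mathcal C$ weighted by $\Phi$, with projections $p_a:L\to Dj$ for $a\in\Phi j$. Take $v:V\to L$, and a tower resolving all the $Dj$ and the sets given by (b) for all the $Du$. Let $x_a$ be the initial map for $p_av$.

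An arrow $a\to a'$ gives a 2-cell $x_a\Rightarrow x_{a'}$ by (R1). The comparisons $x_{\Phi u(a)}\Rightarrow Du\,x_a$ are all invertible at level 5. The axioms for a $\Phi$-weighted cone are equations between 2-cells out of initial maps, so they all hold at a single level $k$. We obtain a strong $y:W_k\to L$ with $p_ay=x_a$. Applying (R1) and (R2) componentwise shows that $y$ is initial in $[W_\bullet,L]$.

Take $V=L$, $v=1$ and the tower of Proposition 3.3. Then $y$ is a retraction and the $p_ay$ are iterated projections. So $L\in\mathcal B$ by Lemma 2.7.

For towers that also resolve $L$, the initial map of $L$ is isomorphic to $y$ at some level. Hence each $p_a$ satisfies (c).

Finally, let $g:Y\to L$ have all $p_ag$ tight, and let the tower also resolve the sets given by (b) for them. At some level there is a 2-cell $y\Rightarrow gx_Y$. From the next level on, its components are the comparisons for the $p_ag$, which are all invertible at level 5. So $g$ satisfies (c). ∎

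## 4. Diagonals into reduced powers

A *piece* of $W\in\mathcal K_V$ is a 1-cell $V_0\to A$ of $\mathcal K_\lambda$, together with 1-cells $V_0\to V$ and $A\to W$ making the square commute. We denote it by $A$. For $(X,v)\in\mathcal K_V$, let $[A,X]$ be the category of pairs
$$(f:A\to X,\ \ \alpha:v|_{V_0}\Rightarrow f|_{V_0}).$$
The object $W$ is a $\lambda$-directed colimit of pieces, and $[W,X]$ is the limit of the corresponding $[A,X]$. Also $[A,X^G]\simeq[A,X]^G$ for every $\lambda$-complete filter $G$.

Let $\nu>\lambda$ be regular. Let $I$ be the poset of subsets of $\nu$ of size less than $\lambda$. Let $F$ be the filter on $I$ generated by the sets $\{i\mid i\supseteq i_0\}$.

**Theorem 4.1.** *Let $X\in\mathcal B$. Suppose that each $\mathcal K(A,X)$, for $A\in\mathcal K_\lambda$, has a skeleton with fewer than $\nu$ arrows. Then the diagonal $\Delta:X\to X^F$ is tight.*

*Proof.* Let $I_2$ and $I_3$ be the sets of pairs $i\subseteq j$ and of triples $i\subseteq j\subseteq l$. Give them the filters $F_2$ and $F_3$ pulled back from $F$ along the first coordinate $p_1$. A map $\phi$ of filtered sets, meaning one under which large sets have large preimages, induces a reindexing $\phi^*$ of reduced powers. It commutes with the diagonals.

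If $\sigma$ is a section of $p_1:I_n\to I$, then $\sigma^*$ is a projection of a binary product, obtained by splitting $I_n$ into the image of $\sigma$ and its complement. So $\sigma^*$ is tight.

We verify (c) of Proposition 3.5. Fix $v:V\to X$. Take a tower resolving $X$, $X^F$, $X^{F_2}$, $X^{F_3}$, and the sets given by (b) for all the $\sigma^*$. Let $x$ and $r$ be the initial maps to $X$ and $X^F$.

**Step 1: $p_1^*r$ is initial in $[W_\bullet,X^{F_n}]$.** Let $r'$ be the initial map and take $\beta:r'\Rightarrow p_1^*r$. For every section $\sigma$, the 2-cell $\sigma^*\beta$ is inverse to the comparison for $\sigma^*$ at level 5.

On a piece of $W_5$, represent $\beta$ by a family of arrows. Choose $\sigma$ to select a non-invertible member in each fibre of $p_1$ that has one. Since $\sigma^*\beta$ is invertible, almost no fibre has one. So $\beta$ is invertible.

**Step 2: $r$ is a germ of a diagram.** By Step 1 there is a 2-cell $\tau:p_1^*r\Rightarrow p_2^*r$ with values in $X^{F_2}$, where $p_2$ is the second coordinate. We write it as $\tau_{ij}:r_i\to r_j$.

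Fix a bijection $\langle-,-\rangle:\nu\times\nu\to\nu$. For $\xi<\nu$ put
$$\phi_\xi(i)=\{\alpha\mid\langle\xi,\alpha\rangle\in i\}.$$
This is a map of filtered sets $I\to I$ that preserves unions. By (R1) there is a 2-cell $c^\xi:r\Rightarrow\phi_\xi^*r$. Writing $\phi=\phi_\xi$, consider the equations
$$\tau_{ii}=1,\qquad \tau_{jl}\tau_{ij}=\tau_{il},\tag{1}$$
$$c^\xi_j\,\tau_{ij}=\tau_{\phi i,\phi j}\,c^\xi_i,\qquad \tau_{\phi i,\,i\cup\phi i}\,c^\xi_i=\tau_{i,\,i\cup\phi i}.\tag{2}$$
Each is an equation between 2-cells out of an initial map, with values in $X^F$, $X^{F_2}$ or $X^{F_3}$. So they all hold at a single level $k$.

**Step 3: on each piece the diagram has an absolute colimit.** Fix a piece $A$ of $W_k$, and let $C$ be a skeleton of $[A,X]$. It has fewer than $\nu$ arrows. By (1), the $r_i$ and $\tau_{ij}$ form a diagram in $C$ indexed by the $i\supseteq i_0$, for some $i_0$.

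For each $\xi$ choose $s_\xi\supseteq i_0$ such that $\phi_\xi s_\xi\supseteq i_0$ and (2) holds for all $j\supseteq i\supseteq s_\xi$. Let $H=\operatorname{colim}_iC(-,r_i)$, with injections $\iota_i$. By (2),
$$\iota_{\phi_\xi i}\,c^\xi_i=\iota_i\qquad\text{for } i\supseteq s_\xi.\tag{3}$$

*The presheaf $H$ has fewer than $\nu$ elements.* For each $i$ there is $\xi<\lambda$ with $\phi_\xi i=\emptyset$. Applying (3) to $i\cup s_\xi$ shows that $\iota_i$ factors through $\iota_{\phi_\xi s_\xi}$. So $H$ is a quotient of a sum of $\lambda$ representables.

*The presheaf $H$ is a retract of a representable.* Choose a representative for each element of $H$. For each element and each arrow of $C$ acting on it, choose an index at which the chosen representatives are compatible. Let $S\subseteq\nu$ be the union of $i_0$ and all the indices used. Then $|S|<\nu$, and the representatives define a section of
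$$H_S:=\operatorname{colim}_{i_0\subseteq i\subseteq S}C(-,r_i)\longrightarrow H .$$

Now choose $\xi$ with $\phi_\xi S=\emptyset$, and write $s=s_\xi$ and $\phi=\phi_\xi$. For $i\subseteq S$ we have $\phi(i\cup s)=\phi s$, so there are arrows
$$c^\xi_{i\cup s}\,\tau_{i,\,i\cup s}:r_i\to r_{\phi s}.$$
They form a cocone by (1) and (2). By (3), the induced map $H_S\to C(-,r_{\phi s})$ lies over $H$. Hence $\iota_{\phi s}$ is split epi.

**Step 4: the diagram is eventually constant.** By Step 3, the diagram has an absolute colimit $\bar r$ in the Cauchy completion of $C$. Since $\hom(\bar r,\bar r)=\operatorname{colim}_i\hom(\bar r,r_i)$, there is a unique germ of sections $\sigma_i$ of the $\iota_i$ with $\tau_{ij}\sigma_i=\sigma_j$. The germ $e=(\sigma_i\iota_i)$ is an endomorphism of $r$ in $C^F$.

By absoluteness and uniqueness, $e$ is preserved by restriction along maps of pieces. So these germs define an endomorphism of $r$ in $[W_k,X^F]$. By (R2) it is the identity at level $k+1$.

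On every piece of $W_{k+1}$, the $\iota_i$ are therefore invertible for large $i$. The colimits then lie in $C$. They define $\bar r\in[W_{k+1},X]$ with an isomorphism $\iota:r\cong\Delta\bar r$.

**Step 5.** By Step 1, the comparison $\theta:r\Rightarrow\Delta x$ commutes with $\tau$ at some level. On each piece it is then a cocone, so $\theta=\Delta\bar\theta\circ\iota$ for some $\bar\theta:\bar r\Rightarrow x$.

Take any $\gamma:x\Rightarrow\bar r$. Since $x$ and $\Delta\bar r$ are both initial, at some level we have $\bar\theta\gamma=1$ and $\Delta(\gamma\bar\theta)=1$. As $\Delta$ is faithful, $\bar\theta$ is invertible, and so is $\theta$. ∎

Given a $\lambda$-directed poset $D$ and $\nu\ge|D|$, we can choose $d:I\to D$ such that, for each $d_0$, we have $d(i)\ge d_0$ for almost all $i$. To do so, embed $D$ in $\nu$ and let $d(i)$ be an upper bound of $i\cap D$.

**Corollary 4.2.** *Let $X_d\in\mathcal B$ for $d\in D$. For all large $\nu$, the canonical maps*
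$$\textstyle\prod_{d\ge d_0}X_d\longrightarrow\prod_FX_{d(i)}\qquad(d_0\in D)$$
*are tight.*

*Proof.* Let $X$ be the domain. For almost all $i$ we have $X\simeq X_{d(i)}\times R_i$, where $R_i$ is the product of the remaining factors. The map is $\Delta:X\to X^F$ followed by the projection from $X^F\simeq\prod_FX_{d(i)}\times\prod_FR_i$. ∎

## 5. The solution set condition

**Definition 5.1.** Let $h:A\to B$ be a map of pieces and $X\in\mathcal K_V$. An object $b\in[B,X]$ is a *root* for $h$ if there are arrows $c_f:bh\to fh$ in $[A,X]$, natural in $f\in[B,X]$, with $c_b=1$.

By naturality, **every endomorphism of a root restricts to the identity on $A$**. Also, each component of a root with values in a product is again a root.

**Lemma 5.2.** *Let $t:Y\to X$ be tight and strong in $\mathcal K_V$. Write $Y$ as a $\lambda$-directed colimit of pieces $b_d:B_d\to Y$, with $V_d\to B_d$. There is a tight and strong $E(t)\to Y$ with the following property. For every piece $A$ of $E(t)$, the composite $A\to Y$ factors as $b_dh$, for arbitrarily large $d$, with $tb_d$ a root for $h$.*

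*Proof.* Put $C_d=[B_d,X]$ and $G=\prod_FX^{C_{d(i)}}$, for a large $\nu$. Consider the following 1-cells:

- $\delta:X\to G$ is given by constant diagrams. It is tight by Proposition 3.6 and Corollary 4.2.
- $u:Y\to G$ is given on $B_d$ by the composites $B_d\to B_{d(i)}\to X^{C_{d(i)}}$, where the second 1-cell is evaluation.
- $\epsilon:G\to X^F$ evaluates at the objects $tb_{d(i)}$. Thus $\epsilon\delta=\Delta$ and $\epsilon u=\Delta t$.

Let $E(t)$ be the object of pairs $(y,\ c:\delta ty\to uy)$ with $\epsilon c=1$.

The oplax limit $G{\downarrow}u$ has tight projections. We obtain $E(t)$ by pulling back $G{\downarrow}u\to G\times Y$ along $(\delta t,1)$, and then equifying $\epsilon c$ with the identity. The parallel 1-cells in this equifier are tight by Theorem 4.1. So both limits are limits in $\mathcal C$, and $E(t)\to Y$ is a tight morphism of $\mathcal B$.

To lift $V\to Y$ to $E(t)$, define $c$ on $V_d$ to have component $\alpha|_{V_d}$ at $(f,\alpha)\in C_{d(i)}$.

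On a piece $A$ of $E(t)$, the 2-cell $c$ is represented by a family of cones indexed by $i$. For almost all $i$, the $i$-th cone is the identity at $tb_{d(i)}$ and agrees with the $\alpha$'s on $V_0$. It then exhibits the required root. ∎

**Theorem 5.3.** *For each $V$ there is a set of 1-cells $V\to L$, with $L\in\mathcal B$, such that every $V\to X$ with $X\in\mathcal B$ is one of them followed by a tight morphism.*

*Proof.* Put $X_0=X$ and $X_{k+1}=E(t_k)$, where $t_k:X_k\to X_0\times\dots\times X_k$ is the canonical tight morphism. Let $L$ be the limit of the $X_k$ in $\mathcal C$. Then $V\to X$ factors through the tight projection $L\to X$. It remains to bound the size of $L$ in terms of $V$ alone.

Forgetting the 1-cell to $W$, pieces form an essentially small 2-category that depends only on $V$. Let $\mu$ be an infinite bound on its size. We claim that, for $A\in\mathcal K_\lambda$, the functor
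$$\mathcal K(A,X_{k+2})\longrightarrow\mathcal K(A,X_k)$$
takes at most $\mu$ values on objects up to isomorphism, and at most $\mu$ values on each hom-set.

**Objects.** Regard $a:A\to X_{k+2}$ as a piece with $V_0$ initial. Lemma 5.2 gives a map $A\to B$ to a piece of $X_{k+1}$, whose image $b\in[B,X_k]$ is a root for $A\to B$. A second application gives $B\to B'$ and a root $b'\in[B',X_k]$ for it, with $b'|_B=b$.

There are at most $\mu$ possible diagrams $A\to B\to B'$. Suppose that $\tilde a$ leads to the same diagram, with roots $\tilde b$ and $\tilde b'$. The cones of $b'$ and $\tilde b'$ give arrows $b\to\tilde b$ and $\tilde b\to b$. Their composites are endomorphisms of roots, so they restrict to identities on $A$. Thus $a$ and $\tilde a$ have isomorphic images.

**Arrows.** Fix $a_1,a_2:A\to X_{k+2}$, regarded as one piece $A_0=A+A$. Fix $A_0\to B_0$ and a root $b_0\in[B_0,X_k]$ as above.

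An arrow $\beta:a_1\to a_2$ is a piece $A_1=\mathbf 2\cdot A$ extending $A_0$. Construct $A_1\to B\to B'$ for it, taking $B$ large enough to receive a map from $B_0$ compatible with $A_0\to A_1$. Again there are at most $\mu$ possible diagrams.

If $\tilde\beta$ leads to the same diagram, we get an arrow $b\to\tilde b$ in $[B,X_k]$. On $B_0$ it is an endomorphism of $b_0$, so on $A_0$ it is the identity. Its restriction to $A_1$ then says that $\beta$ and $\tilde\beta$ have the same image. This proves the claim.

**The limit.** By the claim, the hom-sets of $\mathcal K(A,L)$ have at most $\mu^\omega$ elements. An object of $\mathcal K(A,L)$ is a sequence of objects $a_k\in\mathcal K(A,X_k)$ with gluing isomorphisms. Up to isomorphism, each $a_k$ may be chosen from $\mu$ representatives. Replace the data at stage $k$ by the image of the data at stage $k+2$. This gives an isomorphic object, with at most $\mu$ choices for each gluing isomorphism.

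So there are at most $\mu^\omega$ isomorphism classes. Since $\mathcal K_\lambda$ is small and dense, there is only a set of possible $L$ up to equivalence. ∎

## 6. Proofs of the main theorems

We use two known results.

- **Adjoint functor theorem** [NRS, Theorem 3.2.5]. A continuous functor between locally small $(2,1)$-categories, with complete domain, has a left adjoint if it satisfies the solution set condition.
- **Left Kan pseudomonads** [MW; Š, §§2.5, 5.3.1]. Suppose we are given 1-cells $\eta_V:V\to TV$ such that each $f:V\to TW$ has a left Kan extension $f^\#$ along $\eta_V$ with invertible 2-cell. If $\eta_V^\#=1$ and each $g^\#$ preserves these extensions, then $T$ is a lax-idempotent pseudomonad. For such a pseudomonad, $\text{Ps-}T\text{-Alg}_l\to\mathcal K$ is fully faithful. An object $X$ lies in its image if and only if every $V\to X$ has such an extension along $\eta_V$, if and only if $\eta_X$ is a reflective subobject.

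*Proof of Theorem A.* Proposition 2.4 gives "(1) ⇒ (2)". In the Cauchy complete case, Lemma 2.7 gives "(2) ⇒ (3)". We now derive (1) from Assumption 2.8.

**The pseudomonad.** By Proposition 3.6 and Theorem 5.3, the inclusion $\mathcal C\to\mathcal K$ has a left adjoint on underlying $(2,1)$-categories. Since it preserves powers by $\mathbf 2$, we obtain 1-cells $\eta_V:V\to TV$ inducing equivalences
$$\mathcal C(TV,X)\simeq\mathcal K(V,X).$$
Let $\hat v$ be the tight extension of $v:V\to X$. We show that it is a left Kan extension.

Take a tower as in Proposition 3.3, resolving the set given by Proposition 3.5 for $\hat v$. The initial map $r:W_k\to TV$ for $\eta_V$ is tight at every level $k$. So the tight extension of $V\to W_k$ is a strong section of $r$.

Since $\hat v$ is tight, $\hat vr$ is initial in $[W_\bullet,X]$. For $f\in[TV,X]$, restricting $\hat vr\Rightarrow fr$ along the section gives an arrow $\hat v\Rightarrow f$. This arrow is unique because $r$ is split epi at every level.

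Thus the left Kan extensions along $\eta_V$ are exactly the tight morphisms out of $TV$. These contain the identities and are closed under composition. So $T$ is a lax-idempotent pseudomonad, and every object of $\mathcal B$ is a pseudo algebra. Conversely, a pseudo algebra $X$ is a reflective subobject of $TX\in\mathcal B$, so it lies in $\mathcal B$.

**Accessibility.** Let $V=\operatorname{colim}V_d$ be a $\lambda$-directed colimit, and let $c:\operatorname{colim}TV_d\to TV$ be the comparison. Put $Y=\prod_FTV_{d(i)}$, for a large $\nu$.

The canonical maps $TV_d\to Y$ are tight by Proposition 3.6 and Corollary 4.2. Restricting them along the units gives a 1-cell $V\to Y$. Let $m:TV\to Y$ be its tight extension. By uniqueness of tight extensions, $mc$ is the canonical map $\operatorname{colim}TV_d\to Y$, which is faithful.

Let $n:Y\to(TV)^F$ be the reduced product of the maps $TV_{d(i)}\to TV$. It is tight by Proposition 3.5, and $\Delta:TV\to(TV)^F$ is tight by Theorem 4.1. Since $nm$ and $\Delta$ agree on $V$, we have $nm\cong\Delta$.

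Now test on elements:

- $c$ is faithful because $mc$ is.
- An element $x$ of $TV$ is isomorphic to $c((mx)_i)$ for almost all $i$, so $c$ is essentially surjective.
- An arrow $\beta:cy\to cy'$ equals $c((m\beta)_i)$ for almost all $i$, so $c$ is full.

Hence $c$ is an equivalence. ∎

*Proof of Theorem B.* "⇐": Let $\mathcal A$ be the dense sub-2-category. The nerve $\mathcal B\to\mathrm{Hom}[\mathcal A^{op},\mathrm{Cat}]$ is fully faithful. It preserves limits, splittings of idempotent monads, and $\lambda$-reduced oplax limits. Its image therefore satisfies (2) of Theorem A.

In the variant where idempotent 2-cells split, the image consists of Cauchy complete objects. It is closed under retracts by Lemma 2.7, so it satisfies (3). In both cases Theorem A applies.

"⇒": Let $T$ be an accessible pseudomonad on $\mathcal K$. Pseudo algebras and pseudo morphisms form an accessible $(2,1)$-category, with an accessible forgetful functor [Lu, §5.4.7]. By uniformization we may choose $\lambda$ such that:

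- $\mathcal K$ is locally $\lambda$-presentable, and $T$ is $\lambda$-accessible and preserves $\mathcal K_\lambda$;
- every pseudo algebra is a $\lambda$-filtered colimit, along pseudo morphisms, of algebras whose underlying objects lie in $\mathcal K_\lambda$.

Let $\mathcal A$ consist of these latter algebras. Proposition 2.4 gives the first condition of the theorem.

For $A\in\mathcal A$, the category of lax morphisms $A\to X$ is a finite limit of $\mathcal K(A,X)$, $\mathcal K(TA,X)$ and $\mathcal K(T^2A,X)$. So it preserves $\lambda$-filtered colimits of pseudo morphisms in $X$, and in particular $\lambda$-reduced oplax limits. Every algebra is thus a colimit in $\text{Ps-}T\text{-Alg}_l$ of objects of $\mathcal A$, and this colimit is preserved by the nerve. Hence $\mathcal A$ is dense. ∎

We can now obtain the structures of [Š] from closure conditions alone.

**Corollary 6.1.** *Under Assumption 2.8, the inclusion $U:\mathcal B\to\mathcal K$ has a left colax adjoint, and $\mathcal B$ has all small coreflector-colimits in the sense of [Š, §2.9].*

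*Proof.* The tight extensions along the $\eta_V$ are left $U$-extensions. They contain the identities and are closed under composition. So they satisfy the coherence conditions of [Š, §5.2], which yield the colax adjoint.

Let $C$ be a weighted colimit, formed in $\mathcal K$, of a diagram in $\mathcal B$. Then $\mathcal K(C,X)$ is the category of cocones with apex $X$, and the functor $\mathcal B(TC,X)\to\mathcal K(C,X)$ has a fully faithful left adjoint. ∎

**Example 6.2.** Reduced products cannot be omitted from (3). Complete lattices are closed in $\mathrm{Pos}$ under oplax limits and retracts. Consider the reduced power of $\lambda+1$ by the filter of cobounded subsets of $\lambda$. The constants $\xi<\lambda$ have no supremum in it, because any function tending to $\lambda$ can be lowered on a cofinal set and still tend to $\lambda$. So complete lattices are not the algebras of any accessible lax-idempotent pseudomonad on $\mathrm{Pos}$.

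**Example 6.3.** Cauchy completeness is needed for (1) to imply (3). The category freely generated by an idempotent has no initial object, but it is a retract of the category obtained by adjoining one.

## 7. Open questions

- Without Cauchy completeness, are identifiers of projections redundant in Theorem A? Can reduced oplax limits be replaced there by oplax limits and reduced products?
- Corollary 6.1 concerns full inclusions. Does every pseudofunctor between 2-categories as in Theorem B that preserves the listed constructions have a left colax adjoint?
- Do Theorems A and B hold for $(\infty,2)$-categories? The uniform delays of Section 3 use that hom-categories are 1-truncated.
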